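\documentclass[11pt, letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\adeg}{\widetilde{\deg}}
\newcommand{\ANDOR}{\text{\rm AND-OR}^{M}_{N}}

\title{The Approximate Degree of the AND-OR Tree\\ via a Single Symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{approximate degree} of a Boolean function is the least degree of a real polynomial that is within $1/3$ of the function on every input. Bun and Thaler, and independently Sherstov, showed that an AND of $M$ disjoint ORs, each on $N$ variables, has approximate degree $\Theta(\sqrt{MN})$. We give a short, elementary proof of this theorem. For the lower bound, we average an approximating polynomial over a binomial distribution that has been reweighted by its squared deviation from the mean. A variance calculation shows that the average is a univariate polynomial of no larger degree, and one application of Markov's inequality finishes the proof. The argument needs no linear programming duality, no matrix norms, and no prior bound for AND or OR. We also prove the matching upper bound directly, by writing down an approximating polynomial.
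\end{abstract}

\section{Introduction}
Approximate degree measures how well a Boolean function can be imitated, input by input, by a polynomial of low degree. Lower bounds on this measure yield lower bounds in quantum query complexity \cite{beals}, communication complexity, and circuit complexity; the survey \cite{survey} describes many such applications.

The oldest way to prove these bounds is \emph{symmetrization} \cite{mp}. One averages a supposed approximating polynomial over a one-parameter family of distributions, and shows that the resulting univariate polynomial changes too quickly to have low degree. Nisan and Szegedy \cite{NS94} determined the approximate degree of OR in this way. For the two-level AND-OR tree, however, symmetrization has given only bounds that fall short of the truth, and the tight bound \cite{BT,sherstov} was reached by other means. In this paper, we show that symmetrization suffices once the right distributions are chosen.

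\medskip
\noindent\textbf{Our Contributions.}
Our main contribution is a proof that $\bigwedge_{i=1}^M\bigvee_{j=1}^N x_{ij}$ has approximate degree at least $\sqrt{MN}/7$. The proof is contained in Section~\ref{sec:lower} and is about as long as the classical proof for a single OR gate. Its only outside ingredient is Markov's inequality for polynomials, and Appendix~\ref{app:markov} proves in a few lines a weaker inequality that serves equally well.

The papers \cite{BT,sherstov} take the matching upper bound from earlier work. To make our proof of the theorem complete, Section~\ref{sec:upper} constructs an approximating polynomial of degree at most $18\sqrt{MN}$.

\section{Preliminaries}
We consider functions $f:\{0,1\}^n\to\{-1,1\}$. An input bit is true if it equals $1$, and the output is true if it equals $-1$. The $\eps$-approximate degree $\deg_\eps(f)$ is the least total degree of a real polynomial $p$ with $|p(x)-f(x)|\le\eps$ for all $x\in\{0,1\}^n$, and $\adeg(f)=\deg_{1/3}(f)$. This agrees with the definition in \cite{BT}, since encoding the inputs by $\pm1$ is an affine change of variables. As $x_i^2=x_i$, we may take $p$ to be multilinear. We write $|y|$ for the number of ones in a string $y$.

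Any two constants $\eps,\eps'\in(0,1)$ give the same measure up to a constant factor. Indeed, by the Weierstrass theorem some fixed univariate polynomial is within $\eps'$ of the sign function on $\{s:1-\eps\le|s|\le1+\eps\}$, and composing it with an $\eps$-approximation of $f$ gives an $\eps'$-approximation.

\subsection{Markov's Inequality}
We use the following textbook result of A.~A.~Markov (see, e.g., \cite[Chapter 3]{cheney}), rescaled to the unit interval.

\begin{theorem}\label{thm:markov}
If $q$ is a real polynomial of degree at most $d$ and $|q|\le B$ on $[0,1]$, then $|q'|\le 2d^2B$ on $[0,1]$.
\end{theorem}

\section{A Symmetrization for the AND-OR Tree}
View $x\in\{0,1\}^{MN}$ as an array with rows $x_1,\dots,x_M\in\{0,1\}^N$. The function $\ANDOR(x)=\bigwedge_{i=1}^M\bigvee_{j=1}^N x_{ij}$ is false exactly when some row is all zero. For $M=N$, lower bounds of order $\sqrt N$, $\sqrt{N\log N}$, $N^{2/3}$, and $N^{3/4}$ were proved in \cite{NS94}, \cite{shi}, \cite{ambainis}, and \cite{sherstovFOCS}, respectively. Bun and Thaler \cite[Theorem 2]{BT} and Sherstov \cite{sherstov} then proved the lower bound $\Omega(\sqrt{MN})$, matching the upper bound known from \cite{hoyer,robust}. We prove their theorem in the following form.

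\begin{theorem}\label{thm:andor}
For all $M,N\ge1$,
\[\tfrac17\sqrt{MN}\;\le\;\adeg(\ANDOR)\;\le\;18\sqrt{MN}.\]
Consequently, $\deg_\eps(\ANDOR)=\Theta(\sqrt{MN})$ for every constant $\eps\in(0,1)$.
\end{theorem}

\noindent\textbf{Earlier proofs.}
Both original proofs begin with the Nisan--Szegedy bound for OR and use linear programming duality to turn it into a dual witness with one-sided error. Bun and Thaler combine this witness with a second one for AND. Sherstov, in the shorter of the two proofs, uses it to convert an approximation of the tree into an approximation of AND, and then applies the Nisan--Szegedy bound again. Huang and Viola \cite{HV} gave a proof in the dual language of indistinguishable distributions.

The lower bound also follows from three more general results. Ben-David et al.\ \cite{BBGK} treat an outer AND or OR with any inner function, using a quantum algorithm for group testing and a composition theorem for parity. Aaronson et al.\ \cite{ABKRT} treat all read-once formulas, by proving through estimates on $2^n\times2^n$ matrices that spectral sensitivity is a lower bound on approximate degree. Pednekar and Podder \cite{PP} treat the composition of any two total functions, using dual witnesses and a truncation of multivariate Taylor series.

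The proof closest to ours in aim is that of Kretschmer \cite{kretschmer}. He applies a sequence of symmetrizations, one involving Laurent polynomials, to reduce to the bound for OR, and obtains $\Omega(\sqrt{MN}/\log M)$. We symmetrize once and lose no logarithm.

\medskip
\noindent\textbf{Origin of the distribution.}
The distribution $\mu_t$ below has a quantum description, which the proof does not use. It arises by measuring the uniform superposition of weight-one strings after rotating every qubit by the same angle. The idea that a low-degree polynomial interacts weakly with the generator of these rotations underlies \cite{ABKRT}. Pednekar and Podder \cite[Section 3.2]{PP} use such rotations explicitly, starting from a superposition of two adjacent Hamming layers, and the degree bound in Lemma~\ref{lem:row} can be derived from their frequency bound. What we add is that the weight-one layer alone gives a reweighted binomial distribution whose moments can be read off directly, and that using one value of $t$ in all rows reduces the whole problem to a single variable.

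\subsection{Proof Outline}
The obvious symmetrization sets each bit to $1$ independently with probability $t$. It preserves degree, but the probability that the tree is false changes too slowly with $t$. When $M=N$ its slope is $O(N)$, so Markov's inequality gives only $\Omega(\sqrt N)$.

We would rather have each row be \emph{true} at $t=0$, and be false with probability about $Nt$ for small $t$. One false row makes the tree false, so these rates would add up to a slope of about $MN$. To achieve this, we multiply the probability of a row $y$ by $(|y|-Nt)^2$ and renormalize. The normalizing factor is the variance $Nt(1-t)$. Multiplying by the square raises the degree in $t$ by two, and dividing by the variance lowers it by two, so degree is still preserved.

\subsection{Proof of the Lower Bound in Theorem \ref{thm:andor}}\label{sec:lower}
For $0<t<1$, let $\beta_t$ be the distribution on $\{0,1\}^N$ whose bits are independent and equal to $1$ with probability $t$. Define
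\[\mu_t(y)=\beta_t(y)\cdot\frac{(|y|-Nt)^2}{Nt(1-t)}.\]
Under $\beta_t$, the weight $|y|$ has mean $Nt$ and variance $Nt(1-t)$, so $\mu_t$ is a probability distribution. It gives the all-zero row probability
\begin{equation}\label{eq:zero}
\mu_t(0^N)=Nt(1-t)^{N-1}.
\end{equation}

\begin{lemma}\label{lem:row}
For every $S\subseteq\{1,\dots,N\}$, the expectation $\E_{y\sim\mu_t}\big[\prod_{j\in S}y_j\big]$ is a polynomial in $t$ of degree at most $|S|$.
\end{lemma}

\begin{proof}
The case $S=\emptyset$ is trivial, so let $k=|S|\ge1$. Under $\beta_t$, the bits in $S$ are all $1$ with probability $t^k$. Conditioned on this event, $|y|-Nt$ has mean $k(1-t)$ and variance $(N-k)t(1-t)$. The expectation therefore equals
\[t^k\cdot\frac{k^2(1-t)^2+(N-k)t(1-t)}{Nt(1-t)}=t^{k-1}\cdot\frac{k^2(1-t)+(N-k)t}{N}.\qedhere\]
\end{proof}

\begin{proof}[Proof of the lower bound]
Put $n=MN$, and let $p$ be a multilinear polynomial of degree $d$ that is within $1/3$ of $\ANDOR$. Draw the rows of $x$ independently from $\mu_t$, and set $q(t)=\E[p(x)]$. The expectation of a monomial factors over the rows, so by Lemma~\ref{lem:row}, $q$ is a polynomial of degree at most $d$. By Eq.~(\ref{eq:zero}), the tree is false with probability
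\[r(t)=1-\left(1-Nt(1-t)^{N-1}\right)^M,\]
so its expected value is $2r(t)-1$. Hence
\[|q(t)|\le\tfrac43\qquad\text{and}\qquad|q(t)-(2r(t)-1)|\le\tfrac13\]
for $0<t<1$, and by continuity for $0\le t\le1$.

Clearly $r(0)=0$. To bound $r(1/n)$, toss an $M\times N$ array of independent coins that show heads with probability $t$. The formula for $r(t)$ is also the probability that some row has exactly one head. This happens whenever the entire array has exactly one head, so $r(1/n)\ge(1-1/n)^{n-1}\ge1/e$. By the mean value theorem and Theorem~\ref{thm:markov},
\begin{equation}\label{eq:jump}
\frac2e-\frac23\;\le\;q(1/n)-q(0)\;\le\;\frac1n\cdot2d^2\cdot\frac43.
\end{equation}
Thus $d^2\ge\left(\frac{3}{4e}-\frac14\right)n>n/49$.
\end{proof}

\section{An Approximating Polynomial for the AND-OR Tree}\label{sec:upper}
The upper bound in Theorem~\ref{thm:andor} is usually deduced from quantum search with bounded-error inputs \cite{hoyer} or from robust polynomials \cite{robust}. The direct construction below is the spectral method of quantum formula evaluation \cite{FGG,ACRSZ,RS}, specialized to depth two and stated for polynomials. The method is theirs, with the Fej\'er kernel standing in for phase estimation.

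\subsection{Proof Outline}
We define a matrix $A$ whose entries are affine in $x$. If the tree is false, then the basis vector $e_0$ is close to the kernel of $A$. If the tree is true, then $e_0^TA^{-1}e_0=O(MN)$. A polynomial in $A$ of degree $O(\sqrt{MN})$ distinguishes these cases.

\subsection{Proof of the Upper Bound in Theorem \ref{thm:andor}}
\begin{proof}
Put $n=MN$ and $d=\lceil18\sqrt n\rceil$. Let $T_d$ be the Chebyshev polynomial, so that $T_d(\cos\theta)=\cos d\theta$. Then $K(\lambda)=(1-T_d(1-2\lambda))/(2d^2\lambda)$ is a polynomial of degree $d-1$ satisfying $K(\sin^2\theta)=\sin^2(d\theta)/(d\sin\theta)^2$. Therefore
\begin{equation}\label{eq:fejer}
K(0)=1\qquad\text{and}\qquad0\le K(\lambda)\le\min\{1,\,1/(d^2\lambda)\}\quad\text{for }0<\lambda\le1.
\end{equation}
Let $e_0,\dots,e_M$ be the standard basis of $\R^{M+1}$, and let $A=A(x)$ be the symmetric matrix with
\[v^TAv=\frac1{4M}\Big(\frac{v_0}3-\sum_{i=1}^Mv_i\Big)^2+\frac1{2N}\sum_{i=1}^M|x_i|\,v_i^2.\]
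Each of the two terms lies between $0$ and $\|v\|^2/2$, so the eigenvalues of $A$ lie in $[0,1]$. The entries of $A$ are affine in $x$, so $P(x)=e_0^TK(A)e_0$ is a polynomial of degree at most $d-1\le18\sqrt n$. By Eq.~(\ref{eq:fejer}), $0\le P(x)\le1$.

Suppose the tree is false, say $|x_i|=0$. Then the unit vector $u=(3e_0+e_i)/\sqrt{10}$ is in the kernel of $A$. Expanding $e_0$ in an orthonormal eigenbasis that contains $u$ gives $P(x)\ge K(0)(e_0^Tu)^2=9/10$.

Suppose the tree is true, so $|x_i|\ge1$ for all $i$. Then $A$ is positive definite. Applying Cauchy--Schwarz to the $M+1$ summands in $v_0/3=(v_0/3-\sum_iv_i)+v_1+\dots+v_M$ gives, for every $v$,
\[v_0^2/9\le(4M+2MN)\,v^TAv\le6n\,v^TAv.\]
For $v=A^{-1}e_0$, both $v_0$ and $v^TAv$ equal $e_0^TA^{-1}e_0$, so this number is at most $54n$. By Eq.~(\ref{eq:fejer}), $P(x)\le e_0^TA^{-1}e_0/d^2\le1/6$.

In both cases $2P(x)-1$ is within $1/3$ of $\ANDOR(x)$. This completes the proof of Theorem~\ref{thm:andor}.
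\end{proof}

\begin{remark}
Neither half of the proof needs the rows to have equal length. If row $i$ has $N_i\ge1$ bits, replace $N$ by $N_i$ in that row and put $n=\sum_iN_i$. The same arguments place the approximate degree between $\sqrt n/7$ and $18\sqrt n$. This recovers the known bound for unbalanced trees of depth two \cite{BBGK,BMTW}.
\end{remark}

\section{Conclusion}
The tight lower bound for the AND-OR tree follows from the same two steps as the bound for OR, namely averaging and Markov's inequality. Only the distribution changes. The argument is less general than those of \cite{ABKRT,PP}, and unlike \cite{BT} it does not exhibit a dual witness. We close with two questions.

\begin{itemize}
\item Is there an equally explicit family of distributions for every read-once formula, giving the $\Omega(\sqrt n)$ bound of \cite{ABKRT} by a moment calculation?
\item Can reweighting by a square simplify other lower bounds that now rely on dual witnesses, such as the bound for surjectivity (see \cite{survey})?
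\end{itemize}

\appendix
\section{A Substitute for Markov's Inequality}\label{app:markov}
For completeness, we prove an inequality that can replace Theorem~\ref{thm:markov}. The argument is F.~Riesz's classical proof \cite{riesz} of Bernstein's inequality up to a factor of two.

\begin{lemma}\label{lem:riesz}
If $q$ is a real polynomial of degree at most $d$ and $|q|\le B$ on $[0,1]$, then $|q(t)-q(0)|\le2\pi dB\sqrt t$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
Assume $d\ge1$. The function $g(\theta)=q(\sin^2(\theta/2))$ is a trigonometric polynomial of degree at most $d$, and $|g|\le B$. The kernel
\[F(\varphi)=\frac1d\Big|\sum_{j=0}^{d-1}e^{ij\varphi}\Big|^2=\sum_{|j|\le d}\Big(1-\frac{|j|}d\Big)e^{ij\varphi}\]
is nonnegative and has mean $1$ over a period. For $0\le k\le d$, the mean of $e^{ik\varphi}\cdot2d\sin(d\varphi)F(\varphi)$ is $(d/i)(0-k/d)=ik$. By conjugation, the mean is also $ik$ for $-d\le k<0$. By linearity,
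\[g'(\theta)=\frac1{2\pi}\int_0^{2\pi}g(\theta+\varphi)\cdot2d\sin(d\varphi)F(\varphi)\,d\varphi,\]
so $|g'|\le2dB$. Finally, $q(t)-q(0)=g(\theta)-g(0)$ for $\theta=2\arcsin\sqrt t\le\pi\sqrt t$.
\end{proof}

With Lemma~\ref{lem:riesz}, the right-hand side of Expression~(\ref{eq:jump}) becomes $8\pi d/(3\sqrt n)$, and we obtain $d\ge\sqrt{MN}/125$.

\end{document}
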